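\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Notation}{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\dvar}{d_{p\textup{-var}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the convergence of the rough Hoff process}
\author{Claude}
\date{Autonomous unpublished manuscript}
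\maketitle

\begin{abstract}
Flint, Hambly and Lyons showed that the lead-lag path built from samples of a continuous semimartingale converges in the $p$-variation rough path metric, and that integrals of its lag against its lead converge to It\^o integrals. We give a short proof of both theorems, including the convergence of moments. The only martingale inequality used is the classical one of Burkholder, Davis and Gundy. The main step is to count exit times at level $\lambda$, beginning only when the approximation error first exceeds $\lambda$. This turns a uniform error bound directly into a $p$-variation error bound. The proof also gives a rate, and recovers the It\^o integral for every bounded continuous integrand.
\end{abstract}

\section{Sampled signals and latency}

A trader who watches a price at discrete times must act on an observation which is already out of date. The Hoff process records this delay. It is a piecewise linear path carrying two copies of the data, one behind the other, and the trader's profit is an ordinary integral along it. As the sampling becomes finer the two copies merge, but the area between them survives and produces the quadratic variation of the signal.

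Flint, Hambly and Lyons \cite{FHL} made this precise for continuous semimartingales. Their first theorem identifies the limit of the Hoff process as a rough path, and their second identifies the limiting profit as an It\^o integral. The purpose of this paper is to derive both (Theorems \ref{t-main} and \ref{t-ito} below) from elementary stochastic calculus.

\section{The Hoff process}

We recall the construction of \cite[Definition 2.1]{FHL}, which has its origin in Hoff's thesis \cite{Hoff}.

\begin{Definition}
Let $X:[0,1]\to\RR^d$, let $D=\{0=t_0<\dots<t_n=1\}$, and put
\[
\Delta_k=X_{t_{k+1}}-X_{t_k},\qquad B_k=(\Delta_k,0),\qquad F_k=(0,\Delta_k)\qquad(0\le k<n).
\]
The \emph{Hoff process} $X^D=(X^{D,b},X^{D,f}):[0,1]\to\RR^{2d}$ starts at $(X_{t_0},X_{t_1})$. For $k\le n-2$ it rests during the first half of $[\frac kn,\frac{k+1}n]$, moves linearly by $F_{k+1}$ during the third quarter, and moves linearly by $B_k$ during the last quarter. On $[\frac{n-1}n,1]$ it stays at $(X_{t_{n-1}},X_{t_n})$.
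\end{Definition}

One may instead let the lag make the step $B_{n-1}$ on the last interval. Our proofs apply unchanged to that convention. In either case the lag is at rest whenever the lead moves, so
\[
\int_0^1 f(X^{D,b}_u)\,dX^{D,f}_u=\sum_{k=0}^{n-2}f(X_{t_k})\Delta_{k+1}.
\]
This is the profit from the strategy $f$ when each order is executed one step late.

The convergence proof in \cite{FHL} begins with martingales. It establishes uniform convergence, bounds the $p'$-variation of the lifts for some $p'\in(2,p)$, and interpolates. The drift is then restored through the continuity of rough path translation, and the It\^o integral is obtained from rough differential equations with drift. The variation bounds rest on the Burkholder--Davis--Gundy (BDG) inequalities of Friz and Victoir for enhanced martingales and their piecewise linear approximations (\cite{FV08}, \cite[Chapter 14]{FV}), which build on L\'epingle's work \cite{Lep}. More general inequalities of this kind are now available \cite{CF,FZK,KZK}. A lead-lag theorem for fractional Brownian motion is proved in \cite{BCF} by reduction to the known convergence of piecewise linear approximations.

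We use none of these results. Instead we bound the error over a time interval $W$ by an adapted quantity $\delta(W)$, and prove directly that
\begin{equation}\label{e-idea}
\EE\big[(\text{$p$-variation error})^p\big]\le C\,\EE\big[\delta_*^p+K^2\delta_*^{p-2}\big],\qquad\delta_*=\delta([0,1]),
\end{equation}
where $K$ measures the size of the semimartingale. No prior variation bound is needed, either for the approximations or for their limit. The martingale and the drift are treated together, and the same inequality gives both theorems.

\begin{Remark}
Several ingredients are borrowed. Bounding variation by counting exit times is the approach to L\'epingle's inequality of Pisier and Xu \cite{PX} and Bourgain \cite{Bou}; see also \cite{ZK}. Restricting the count to the event that a maximal function exceeds $\lambda$ also follows \cite{PX}. Exit times are used for iterated integrals in \cite{PP,KZK,FZK}. Our uniform estimate writes the error of a Riemann sum as a stochastic integral, as in \cite[Section 6]{FHL}, and the passage to lower moments is Lenglart's argument \cite{Len}. The saving here comes from starting the count when the \emph{error} exceeds $\lambda$, and from a truncation which places both levels of the rough path in one stochastic integral with a bounded integrand.
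\end{Remark}

\subsection*{Outline and notation}

Section \ref{s-rough} collects the algebra we need. Sections \ref{s-main} and \ref{s-ito} deduce the two theorems from the uniform estimate of Section \ref{s-uniform} and from inequality \eqref{e-idea}, which is proved in Section \ref{s-count}.

\begin{Notation}
The filtration $(\mathcal F_t)$ satisfies the usual conditions. Throughout, $X=X_0+M+V$ is a continuous $\RR^d$-valued semimartingale on $[0,1]$, with local martingale part $M$ and finite variation part $V$. We write $X_{s,t}=X_t-X_s$ and
\[
K_t=\big(\tr\qv{M}_t+|V|_{1\text{-var};[0,t]}^2\big)^{1/2},\qquad K=K_1 .
\]
We fix $p>2$. The mesh of $D$ is $|D|$, and $\|\cdot\|_m$ is the $L^m(\PP)$ norm. Constants $C$ may change from line to line and never depend on $X$ or $D$.

We use two textbook facts about a locally bounded predictable process $H$ whose values are linear maps from $\RR^d$ to a Euclidean space \cite[Chapter IV, \S\S2 and 4]{RY}. First, for $m\ge1$ and stopping times $\sigma\le\sigma'\le1$,
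\begin{equation}\label{e-bdg}
\Big\|\sup_{\sigma\le t\le\sigma'}\Big|\int_\sigma^tH\,dX\Big|\,\Big\|_m
\le C\,\Big\|(K_{\sigma'}^2-K_\sigma^2)^{1/2}\sup_t|H_t|\,\Big\|_m .
\end{equation}
This is the classical BDG inequality for $\int H\,dM$ together with the pathwise bound for $\int H\,dV$. Second, stochastic integration is \emph{local}: almost surely, $\int H\,dX$ is constant on every interval on which $H$ vanishes.
\end{Notation}

\section{Rough path preliminaries}\label{s-rough}

Let $G=G^{(2)}(\RR^{2d})$ be the group of elements
\[
g=1+g^1+g^2=\exp_2(x+a)=1+x+(\tfrac12x\otimes x+a),\qquad x\in\RR^{2d},\ a\text{ antisymmetric},
\]
with product $(gh)^1=g^1+h^1$, $(gh)^2=g^2+h^2+g^1\otimes h^1$. The signature of a polygonal path with successive steps $\xi_1,\dots,\xi_m$ is
\begin{equation}\label{e-polygon}
\exp_2(\xi_1)\cdots\exp_2(\xi_m)=1+\sum_i\xi_i+\sum_{i<k}\xi_i\otimes\xi_k+\frac12\sum_i\xi_i\otimes\xi_i .
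\end{equation}
The \emph{rough Hoff process} $\XX^D$ is the lift of $X^D$: its increment $\XX^D_{u,v}$ is the signature of $X^D|_{[u,v]}$.

The Carnot--Carath\'eodory norm $\|g\|$ is the least length of a path with signature $g$. It is symmetric and subadditive, and satisfies \cite[Chapter 7]{FV}
\begin{equation}\label{e-norm}
|g^1|\le\|g\|,\qquad\|g\|^2\asymp|g^1|^2+|g^2|,
\end{equation}
where $\asymp$ denotes two-sided bounds with constants depending only on $d$. Put $d(g,h)=\|g^{-1}h\|$. For $G$-valued paths, with increments $\by_{u,v}=\by_u^{-1}\by_v$, put
\[
\dvar(\by,\bz)^p=\sup_{0=u_0<\dots<u_m=1}\ \sum_id(\by_{u_i,u_{i+1}},\bz_{u_i,u_{i+1}})^p .
\]
We use the same notation in the group $(\RR^q,+)$ with its Euclidean norm.

For $\alpha,\beta,g\in G$ we have $g^{-1}\alpha g\beta=\alpha\exp_2(\alpha^1\otimes g^1-g^1\otimes\alpha^1)\beta$. Thus the cost of extending a path at both ends is
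\begin{equation}\label{e-ends}
d(g,\alpha g\beta)\le\|\alpha\|+\|\beta\|+C\big(\|\alpha\|\,|g^1|\big)^{1/2}.
\end{equation}

Let $I_{s,t}=\int_s^tX_{s,r}\otimes dX_r$ be the iterated It\^o integral, in its jointly continuous version. Its antisymmetric part is the L\'evy area $A_{s,t}$. The limit found in \cite{FHL} is the continuous $G$-valued process with increments
\begin{equation}\label{e-limit}
\XX^\infty_{s,t}=\exp_2\left(\begin{pmatrix}X_{s,t}\\X_{s,t}\end{pmatrix}+
\begin{pmatrix}A_{s,t}&A_{s,t}-\frac12\qv X_{s,t}\\A_{s,t}+\frac12\qv X_{s,t}&A_{s,t}\end{pmatrix}\right).
\end{equation}
Integration by parts gives $X_{s,t}\otimes X_{s,t}=I_{s,t}+I_{s,t}^T+\qv X_{s,t}$, and hence
\begin{equation}\label{e-level2}
(\XX^\infty_{s,t})^2=\begin{pmatrix}I+\frac12\qv X&I\\I+\qv X&I+\frac12\qv X\end{pmatrix}_{s,t},
\qquad\|\XX^\infty_{s,t}\|^2\asymp|X_{s,t}|^2+|I_{s,t}|.
\end{equation}

\section{Convergence of the rough Hoff process}\label{s-main}

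\subsection{Real and artificial time}

The signal runs in real time, which is divided into \emph{cells} $[t_k,t_{k+1}]$. The Hoff process runs in artificial time, which is divided into \emph{blocks} $[\frac kn,\frac{k+1}n]$. As in \cite{FHL}, they are compared through the piecewise linear map $\tau=\tau_D$ with $\tau(\frac kn)=t_k$ and $\tau(\frac{2k+1}{2n})=t_{k+1}$. It is nondecreasing and maps each block onto the corresponding cell.

For artificial times $u<v$, define the \emph{window}
\begin{equation}\label{e-window}
W_{u,v}=[t_j,t_l],\qquad j=\lfloor nu\rfloor,\quad l=(\lceil nv\rceil+1)\wedge n .
\end{equation}
It contains all the sampling times used by $X^D|_{[u,v]}$. It also contains $[\tau(u),\tau(v)]$, and extends that interval by at most one cell on the left and two on the right.

The following definition lists what we need from an error bound. In it, $y$ is a piecewise linear process in artificial time, and $\by$ is either its lift to $G$ or $y$ itself in $\RR^q$. The process $\bz$ is continuous, runs in real time, and takes values in the same group as $\by$.

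\begin{Definition}\label{d-gauge}
Let $\delta(W)\in[0,\infty)$ be random variables indexed by the closed intervals $W\subset[0,1]$, nondecreasing in $W$, with $\delta([0,t])$ measurable for $\mathcal F_t$. Write $\delta_*=\delta([0,1])$. We call $\delta$ a \emph{gauge} for $(\by,\bz)$, with constant $c\ge1$, if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item For all $u<v$, we have $d(\by_{u,v},\bz_{\tau(u),\tau(v)})\le c\,\delta(W_{u,v})$.
\item The length of $y$ over a block $[u,v]$ is at most $c\,\delta(W_{u,v})$. If $[s,t]$ lies in a cell, then $\|\bz_{s,t}\|\le c\,\delta([s,t])$.
\item For each $\lambda>0$ and stopping time $\sigma\le1$ there is a predictable $H$ with $|H|\le c$ such that, almost surely, for all $t\in[\sigma,1]$,
\[
\sup_{\sigma\le s\le t}\Big|\int_\sigma^sH\,dX\Big|\le\lambda\quad\Longrightarrow\quad\delta([\sigma,t])\le c\lambda .
\]
\end{enumerate}
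\end{Definition}

\subsection{The convergence theorem}

\begin{Theorem}[\textbf{Convergence of the rough Hoff process}]\label{t-main}
For every continuous semimartingale $X$ and every $p>2$,
\[
\dvar\big(\XX^D,\XX^\infty_{\tau(\cdot)}\big)\to0\quad\text{in probability as }|D|\to0 .
\]
If $K\in L^r$ for some $0<r\le p$, the convergence also holds in $L^r$.
\end{Theorem}

If $\sup_t|M_t|\in L^p$ and the total variation of $V$ is in $L^r$ for some $r\ge1$, then $K\in L^{p\wedge r}$ by BDG. We therefore obtain convergence in $L^{p\wedge r}$, as in \cite[Theorem 4.1]{FHL}. The next lemma reduces everything to the case $K\in L^p$.

\begin{Lemma}\label{l-local}
Let $\rho_D(X)\ge0$ be random variables, defined for every continuous semimartingale $X$, such that $\rho_D(X)=\rho_D(X_{\cdot\wedge T})$ almost surely on $\{T=1\}$ for each stopping time $T\le1$. Suppose that whenever $K\in L^p$,
\begin{equation}\label{e-goal}
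\|\rho_D(X)\|_p\le C\|K\|_p\qquad\text{and}\qquad\|\rho_D(X)\|_p\to0\text{ as }|D|\to0 .
\end{equation}
Then $\rho_D(X)\to0$ in probability for every $X$, and in $L^r$ if $K\in L^r$ with $0<r\le p$.
\end{Lemma}

\begin{proof}
Stopping $X$ at $T_a=\inf\{t:K_t\ge a\}\wedge1$ replaces $K$ by $K\wedge a$. For $x,a>0$ we have
\[
\PP(\rho_D(X)>x)\le\PP(K\ge a)+x^{-p}\,\EE\big[\rho_D(X_{\cdot\wedge T_a})^p\big].
\]
Letting $|D|\to0$ and then $a\to\infty$ proves convergence in probability. Taking $a=x$ instead gives $\PP(\rho_D(X)>x)\le Cx^{-p}\EE[(K\wedge x)^p]$. For $r<p$,
\[
\int_0^\infty x^{r-1-p}\,\EE[(K\wedge x)^p]\,dx=\Big(\frac1r+\frac1{p-r}\Big)\EE[K^r].
\]
If this is finite, then $\EE[\rho_D(X)^r]=\int_0^\infty rx^{r-1}\PP(\rho_D(X)>x)\,dx\to0$ by dominated convergence. The case $r=p$ is part of \eqref{e-goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $\rho_D(X)$ be the distance in the statement. Stochastic integration commutes with stopping, so by Lemma \ref{l-local} it suffices to prove \eqref{e-goal} for $K\in L^p$. Proposition \ref{p-uniform} provides a gauge for $(\XX^D,\XX^\infty)$ with $\|\delta_*\|_p\le C\|K\|_p$ and $\|\delta_*\|_p\to0$. By Proposition \ref{p-count} and H\"older's inequality,
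\begin{equation}\label{e-finish}
\|\rho_D(X)\|_p^p\le C\big(\|\delta_*\|_p^p+\|K\|_p^2\,\|\delta_*\|_p^{p-2}\big).
\end{equation}
Both parts of \eqref{e-goal} follow.
\end{proof}

\begin{Remark}
Let $\eps_D$ be the largest value of $\|\XX^\infty_{s,t}\|$ with $s,t$ in a common cell. For $K\in L^p$, inserting \eqref{e-uniform} into \eqref{e-finish} gives the rate
\[
\big\|\dvar(\XX^D,\XX^\infty_{\tau(\cdot)})\big\|_p\le C\,\|K\|_p^{\frac12+\frac1p}\,\|\eps_D\|_p^{\frac12-\frac1p}.
\]
\end{Remark}

\begin{Remark}
The hypothesis in \cite{FHL} that $V$ is bounded in $L^r$ is understood here as a condition on its total variation. A bound on $\sup_t|V_t|$ would not suffice. Take $X_t=V_t=\sin(2\pi Nt)$, where $N$ is an $\mathcal F_0$-measurable positive integer with $\EE[N^{1/p}]=\infty$. Since $X^D$ has length at most $4n$, the distance in Theorem \ref{t-main} is at least $N^{1/p}-4n$ and is not integrable.
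\end{Remark}

\section{The It\^o integral as a limit}\label{s-ito}

The next theorem contains \cite[Theorem 5.1]{FHL}, where $f$ is assumed to be $\mathrm{Lip}^\gamma$ in the sense of Stein for some $\gamma>p$. Such functions are bounded and continuous.

\begin{Theorem}[\textbf{Convergence to the It\^o integral}]\label{t-ito}
Let $f:\RR^d\to\RR^{q\times d}$ be bounded and continuous, let $y_0\in\RR^q$, and put
\[
Y^D_u=y_0+\int_0^uf(X^{D,b})\,dX^{D,f},\qquad Y_t=y_0+\int_0^tf(X)\,dX,
\]
the second integral being It\^o's. For every $p>2$ we have $\dvar(Y^D,Y_{\tau(\cdot)})\to0$ in probability as $|D|\to0$. If $K\in L^r$ for some $0<r\le p$, the convergence also holds in $L^r$.
\end{Theorem}

\begin{proof}
Set $f^D_s=f(X_0)$ on $[0,t_1]$ and $f^D_s=f(X_{t_{k-1}})$ on $(t_k,t_{k+1}]$ for $k\ge1$. Let $Q=\int_0^\cdot(f^D-f(X))\,dX$ and
\[
\delta(W)=\sup\{|Y_{s,t}|:[s,t]\subset W\text{ lies in a cell}\}+\sup_{[s,t]\subset W}|Q_{s,t}| .
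\]
We check that $\delta$ is a gauge for $(Y^D,Y)$. On the $k$th block, $k\le n-2$, the path $Y^D$ traverses a segment with increment $f(X_{t_k})\Delta_{k+1}=(Y+Q)_{t_{k+1},t_{k+2}}$. On the last block it is constant. This gives (G2).

Let $W=W_{u,v}=[t_j,t_l]$. Then $Y^D_{u,v}$ differs from $(Y+Q)_{t_j,t_l}$ by the increment over the first cell and by parts of at most two segments, so by at most $3\delta(W)$. Likewise $Y_{\tau(u),\tau(v)}$ is within $3\delta(W)$ of $Y_{t_j,t_l}$. Since $|Q_{t_j,t_l}|\le\delta(W)$, (G1) holds with constant $7$. For (G3), take $H=(f(X),f^D-f(X))$. Its integral has the increments of $(Y,Q)$, so the premise of (G3) gives $\delta([\sigma,t])\le4\lambda$.

Now let $K\in L^p$. By \eqref{e-bdg}, $\|\delta_*\|_p\le C\|K\|_p$, with $C$ depending on $\sup|f|$. As $|D|\to0$, the first term of $\delta_*$ tends to zero by uniform continuity of $Y$, and it is dominated by $2\sup_t|Y_{0,t}|\in L^p$. The second term has $L^p$ norm at most $C\|K\sup_s|f^D_s-f(X_s)|\,\|_p$. This tends to zero by uniform continuity of $s\mapsto f(X_s)$ and dominated convergence. Hence $\|\delta_*\|_p\to0$. Proposition \ref{p-count} gives \eqref{e-finish} for $\rho_D(X)=\dvar(Y^D,Y_{\tau(\cdot)})$, and Lemma \ref{l-local} applies.
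\end{proof}

\section{A uniform estimate for the Hoff process}\label{s-uniform}

Set $U_s=0$ on $[0,t_1]$, and define
\[
U_s=(X_{t_{k-1},s},\,X_{t_k,s})\quad\text{for }s\in(t_k,t_{k+1}],\ k\ge1,
\qquad R=(R^b,R^f)=\int_0^\cdot U\otimes dX .
\]
For a closed interval $W$, let $\osc(W)$ be the supremum of $\|\XX^\infty_{s,t}\|$ over $[s,t]\subset W$. Let $\eps(W)$ be the same supremum restricted to intervals lying in a cell, so that $\eps_D=\eps([0,1])$. Put
\begin{equation}\label{e-delta}
\delta(W)^2=\eps(W)\osc(W)+\max\big\{|R_{t_{j+1},t_l}|:\ j<l,\ [t_j,t_l]\subset W\big\},
\end{equation}
where an empty maximum is zero. Note that $\eps(W)\le\osc(W)$, and so $\eps(W)\le\delta(W)$.

\begin{Proposition}\label{p-uniform}
Formula \eqref{e-delta} defines a gauge for $(\XX^D,\XX^\infty)$, with a constant depending only on $d$. If $K\in L^p$, then
\begin{equation}\label{e-uniform}
\|\delta_*\|_p^2\le C\|K\|_p\|\eps_D\|_p,\qquad\|\eps_D\|_p\le C\|K\|_p,
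\end{equation}
and $\|\eps_D\|_p\to0$ as $|D|\to0$.
\end{Proposition}

\begin{proof}
Monotonicity and adaptedness are clear. Property (G2) follows from $\eps\le\delta$, because $|\Delta_k|\le\eps(W)$ whenever $[t_k,t_{k+1}]\subset W$.

\medskip\noindent\emph{Property (G1).} Let $W=W_{u,v}=[t_j,t_l]$ and $h=\XX^\infty_{t_j,t_l}$. Let $g$ be the signature of the polygon with steps
\[
F_j;\quad F_{j+1},B_j;\quad F_{j+2},B_{j+1};\quad\dots;\quad F_{l-1},B_{l-2};\quad B_{l-1}.
\]
Then $g^1=h^1$, and $|h^1|\le\osc(W)$. The polygon extends $X^D|_{[u,v]}$ at each end by a path of length at most $3\eps(W)$. Similarly, $h$ is obtained from $\XX^\infty_{\tau(u),\tau(v)}$ by multiplying on each side by an element of norm at most $2\eps(W)$. In particular the first levels of $\XX^D_{u,v}$ and $\XX^\infty_{\tau(u),\tau(v)}$ have norm at most $7\osc(W)$, and \eqref{e-ends} gives
\[
d(\XX^D_{u,v},g)+d(\XX^\infty_{\tau(u),\tau(v)},h)\le C\big(\eps(W)\osc(W)\big)^{1/2}\le C\delta(W).
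\]

It remains to compare $g$ with $h$. Consider the Riemann sums
\[
S^b=\sum_{j<k<l}X_{t_j,t_{k-1}}\otimes\Delta_k,\qquad S^f=\sum_{j<k<l}X_{t_j,t_k}\otimes\Delta_k .
\]
Splitting the integral $I_{t_j,t_l}$ into cells gives
\[
E^\theta:=I_{t_j,t_l}-S^\theta=I_{t_j,t_{j+1}}+R^\theta_{t_{j+1},t_l}\qquad(\theta=b,f),
\]
so $|E^\theta|\le C\delta(W)^2$ by \eqref{e-level2}. View $g^2$ as a $2\times2$ array of $d\times d$ matrices. By \eqref{e-polygon}, both diagonal entries equal $S^f$ plus a symmetric matrix. The upper right entry is $S^b$, because $B_i$ precedes $F_k$ exactly when $i\le k-2$. Since $g^1=h^1$, the matrix $h^2-g^2$ is antisymmetric. Comparing with \eqref{e-level2}, we conclude that
\[
g^{-1}h=1+(h^2-g^2)=1+\begin{pmatrix}\operatorname{Anti}E^f&E^b\\-(E^b)^T&\operatorname{Anti}E^f\end{pmatrix},
\]
where $\operatorname{Anti}$ denotes the antisymmetric part. Hence $d(g,h)\le C\delta(W)$ by \eqref{e-norm}.

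\medskip\noindent\emph{Property (G3).} Let $\phi(x)=x\one_{\{|x|\le4\}}$. For $s\ge\sigma$, put
\[
Z_s=\Big(X_{\sigma,s},\ \int_\sigma^s\phi(X_{\sigma,r}/\lambda)\otimes dX_r,\ \int_\sigma^s\phi(U_r/\lambda)\otimes dX_r\Big).
\]
This has the form $\int_\sigma^sH\,dX$ with $H$ predictable and of operator norm at most $6$. Suppose that $|Z|\le\lambda$ on $[\sigma,t]$. The first component gives $|X_{\sigma,s}|\le\lambda$ there. Consequently $|U|\le4\lambda$ on $(t_{j+1},t_l]$ whenever $[t_j,t_l]\subset[\sigma,t]$. The truncations therefore have no effect on these respective intervals. By locality, the other two components give
\[
|I_{\sigma,s}|\le\lambda^2\quad(\sigma\le s\le t),\qquad|R_{t_{j+1},t_l}|\le2\lambda^2 .
\]
By \eqref{e-level2}, $\osc([\sigma,t])\le2\sup_{\sigma\le s\le t}\|\XX^\infty_{\sigma,s}\|\le C\lambda$. Thus $\delta([\sigma,t])\le C\lambda$.

\medskip\noindent\emph{Moments.} We have $|U|\le3\eps_D$. So \eqref{e-bdg} and the Cauchy--Schwarz inequality give, in turn,
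\begin{gather*}
\big\|\sup_t|X_{0,t}|\big\|_p\le C\|K\|_p,\qquad
\big\|\sup_t|I_{0,t}|\big\|_{p/2}\le C\|K\|_p^2,\\
\big\|\sup_t|R_t|\big\|_{p/2}\le C\|K\|_p\|\eps_D\|_p .
\end{gather*}
The first two bounds and \eqref{e-level2} show that $\|\osc([0,1])\|_p\le C\|K\|_p$. Together with the third, this proves \eqref{e-uniform}. Finally, $\eps_D\to0$ almost surely by uniform continuity of $\XX^\infty$. Since $\eps_D\le\osc([0,1])\in L^p$, the convergence holds in $L^p$.
\end{proof}

\section{From uniform to $p$-variation bounds}\label{s-count}

It remains to prove \eqref{e-idea}.

\begin{Proposition}\label{p-count}
Let $\delta$ be a gauge for $(\by,\bz)$ with constant $c$, and let $K\in L^p$. Then
\[
\EE\big[\dvar(\by,\bz_{\tau(\cdot)})^p\big]\le C\,\EE\big[\delta_*^p+K^2\delta_*^{p-2}\big],
\]
where $C$ depends only on $p$ and $c$.
\end{Proposition}

\begin{proof}
\emph{Step 1: counting exit times.} Fix $\lambda>0$ and let
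\[
\sigma_0=\inf\{t:\delta([0,t])>\lambda\}\wedge1 .
\]
This is a stopping time, since $\delta([0,t])$ is adapted and nondecreasing and the filtration is right-continuous. Given $\sigma_m$, let $H^m$ be the integrand supplied by (G3), and set
\[
\sigma_{m+1}=\inf\Big\{t\ge\sigma_m:\Big|\int_{\sigma_m}^tH^m\,dX\Big|\ge\lambda\Big\}\wedge1 .
\]
Let $N_\lambda$ be the number of $m\ge1$ with $\sigma_m<1$. We apply the $L^2$ case of \eqref{e-bdg} and telescope. Since $\sigma_0=1$ unless $\delta_*>\lambda$, we obtain
\begin{equation}\label{e-count}
\lambda^2\,\EE[N_\lambda]\le\sum_{m\ge0}\EE\Big|\int_{\sigma_m}^{\sigma_{m+1}}H^m\,dX\Big|^2
\le C\,\EE\big[K^2-K_{\sigma_0}^2\big]\le C\,\EE\big[K^2\one_{\{\delta_*>\lambda\}}\big].
\end{equation}
In particular $N_\lambda$ is almost surely finite, and $\sigma_{N_\lambda+1}=1$.

\medskip\noindent\emph{Step 2: summing over levels.} From now on $\lambda$ ranges over $\{2^k:k\in\mathbb Z\}$, so one null set serves for all levels. By a \emph{packing} we mean a finite family of nondegenerate closed subintervals of $[0,1]$ with disjoint interiors.

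An interval $W$ with $\delta(W)>c\lambda$ cannot lie in $[0,\sigma_0)$, by the definition of $\sigma_0$. It cannot lie in any $[\sigma_m,\sigma_{m+1}]$, by (G3). It must therefore contain one of $\sigma_0,\dots,\sigma_{N_\lambda}$. A point belongs to at most two members of a packing, and there is no such $W$ unless $\delta_*>\lambda$. So a packing has at most $2(N_\lambda+\one_{\{\delta_*>\lambda\}})$ members with $\delta(W)>c\lambda$. Since $x^p\le(2c)^p\sum_\lambda\lambda^p\one_{\{x>c\lambda\}}$ for $x\ge0$, every packing $\mathcal P$ satisfies
\[
\sum_{W\in\mathcal P}\delta(W)^p\le\Xi:=2(2c)^p\sum_\lambda\lambda^p\big(N_\lambda+\one_{\{\delta_*>\lambda\}}\big).
\]
By \eqref{e-count}, and because $p>2$,
\[
\EE[\Xi]\le C\,\EE\sum_{\lambda<\delta_*}\big(\lambda^p+K^2\lambda^{p-2}\big)\le C\,\EE\big[\delta_*^p+K^2\delta_*^{p-2}\big].
\]

\medskip\noindent\emph{Step 3: returning to artificial time.} Fix a partition of $[0,1]$. It suffices to show that the sum of $d(\by_{u,v},\bz_{\tau(u),\tau(v)})^p$ over its intervals $[u,v]$ is at most $C\Xi$.

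List from left to right the intervals $[u_i,v_i]$ which have a point $k/n$ in their interior. There are at least two such points between $v_i$ and $u_{i+3}$, so $\lceil nv_i\rceil+1\le\lfloor nu_{i+3}\rfloor$. By \eqref{e-window}, the windows of these intervals split into three packings. By (G1), these intervals contribute at most $3c^p\Xi$.

Each remaining interval lies in a block, and for it we use
\[
d(\by_{u,v},\bz_{\tau(u),\tau(v)})\le\operatorname{length}(y|_{[u,v]})+\|\bz_{\tau(u),\tau(v)}\| .
\]
Within a block, the $p$th powers of the lengths add up to at most the $p$th power of the total length. The windows of the blocks split into two packings. So, by (G2), the $p$th powers of the first term sum to at most $2c^p\Xi$. The nondegenerate intervals $[\tau(u),\tau(v)]$ lie in cells and form a packing. So, again by (G2), the $p$th powers of the second term sum to at most $c^p\Xi$. Hence $\dvar(\by,\bz_{\tau(\cdot)})^p\le C\Xi$, and taking expectations finishes the proof.
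\end{proof}

\end{document}
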